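\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}
\title{Sharp Fluctuation Inequalities for Autonomous Maxwell's Demon-assisted Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known fluctuation theorems for tape-driven information machines rest on microscopic reversibility alone. We show that the constancy of the rates during each interaction imposes stronger constraints. For any tape, we find the exact supremum of the exponential moments of the entropy flow over all machines, with any number of internal states and heat baths. For independent bits the Mandal--Jarzynski engine is optimal, and for correlated bits the optimal machine reads ahead on the tape. We deduce the optimal large-deviation tail of the work and show that at most half of the free energy of a binary tape can be extracted. We also show that autonomous erasure of $n$ random bits costs $\frac12 k_BT\,n\ln n$, with a Gumbel law for the best success probability.
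\end{abstract}
\maketitle

\section{INTRODUCTION}

Maxwell's demon~\cite{Maxwell} was reconciled with the second law when Landauer~\cite{Landauer} and Bennett~\cite{Bennett} took the entropy of its memory into account. In 2012, Mandal and Jarzynski turned this explanation into a solvable engine~\cite{MJ}. A small system meets the bits of a tape one after another, evolves with each of them under fixed transition rates, and lifts a weight by randomizing them. A refrigerator~\cite{MQJ}, a pump~\cite{Cao} and a device with two tapes~\cite{McGrath} work in the same way.

In 2017, Ding and Quan~\cite{DQ} extended Seifert's Integral Fluctuation Theorem (IFT)~\cite{Seifert} to such machines. For independent incoming bits they proved
\begin{equation}\label{ift}
\left\langle e^{-\Delta s_{tot}}\right\rangle=1,
\end{equation}
where $\Delta s_{tot}$ is the sum of the fluctuating entropy changes of the baths, the system and the bits. They also gave a version containing the mutual information between system and bit, and obtained Landauer's principle as a consequence. Second laws for correlated tapes are due to Boyd, Mandal and Crutchfield~\cite{BMC16,BMC17} and to Merhav~\cite{Merhav16}. Recently Merhav derived a Kraft inequality for work from a fluctuation identity, and showed that an unlimited cascade of machines extracts the whole free energy of a tape~\cite{Merhav26}. What fluctuation theorems alone imply about tails and moments is studied in Refs.~\cite{MK,Salazar}.

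However, Eq.~(\ref{ift}) holds equally for a machine driven by an arbitrary protocol, so it cannot express the limitations of autonomy. That such limitations exist is known for averages. Stopnitzky \emph{et al.} found numerically that two-state machines with constant rates perform poorly on an alternating tape~\cite{Stop}. Shiraishi and Saito proved that the mean entropy production of a relaxation is at least the relative entropy $D$ between its initial and final distributions~\cite{SS}. Chen, Chen and Ma~\cite{CCM} obtained the corresponding bound for the refrigerator,
\begin{equation}\label{ss}
\langle\Delta s_{tot}\rangle\geq\sum_i D(p\|p_i'),
\end{equation}
where $p$ and $p_i'$ are the distributions of the $i$-th bit before and after the interaction. For a system that equilibrates completely after each of finitely many quenches, the optimal mean work~\cite{Nulton,Ansbacher} and the probability of exceeding the free energy~\cite{Miller} have also been studied. These results leave open which fluctuations a machine can produce if it has an arbitrary memory, relaxes incompletely, or contains driven cycles.

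In this article we answer that question for the exponential moments. Our main result, Eq.~(\ref{main}), goes beyond the earlier work in three ways. First, it constrains the whole distribution. For example, Eq.~(\ref{ift}) gives $\langle e^{-\Delta s_{tot}/2}\rangle\leq1$, whereas we prove
\begin{equation}\label{half}
\left\langle e^{-\Delta s_{tot}/2}\right\rangle\leq\prod_{i=1}^n\frac{1+\sum_b\sqrt{p(b)p_i'(b)}}{2}.
\end{equation}
Equation~(\ref{ss}) is recovered as a limiting case of Eq.~(\ref{main}). Second, it holds for any number of periods, for any memory and any correlations on the tape, and without global detailed balance. Third, its right-hand side is the exact supremum over the machines considered, so no other general relation can improve it. The idea of cutting a relaxation at its midpoint is taken from Ref.~\cite{SS}. What we add is an inequality for the tilted propagator, and a way of iterating it along the tape with no loss from the memory.

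Section II contains the inequality, the second law that follows from it, and the tail of the work. Section III treats an eraser, the device with two tapes, and correlated tapes. Section IV concludes, and the longer derivations are in the Appendices.

\section{FLUCTUATION INEQUALITIES FOR INFORMATION MACHINES}

We first specify the class of machines. The system has $N$ states $x$. The tape has $n$ cells with $d\geq2$ states each, which we call bits. The incoming bits $b_1,\dots,b_n$ have an arbitrary joint distribution $P$. We write
\[
y_i=(b_{i+1},\dots,b_n)
\]
for the bits still to come after period $i$, so that $y_0$ is the whole input. The initial state $x_0$ has an arbitrary conditional distribution $\rho_0(x_0|y_0)$.

In period $i$ the composite state $z=(x,b)$ evolves from $(x_{i-1},b_i)$ to $(x_i,b_i')$. A period consists of $k$ \emph{stages} of prescribed duration. Within a stage, $z$ obeys a Master equation with constant rates $R(z\to z')$. The autonomous machines of Refs.~\cite{MJ,MQJ,Cao,DQ} have $k=1$. A cascade of $k$ such machines is a $k$-stage machine whose state $x$ lists their $k$ states, because operations on disjoint variables can be reordered bit by bit. The rates may depend on the stage and on $i$. They may also depend on $y_i$, in which case we say that the machine \emph{reads ahead}.

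All states are even under time reversal, and the reverse of every allowed jump is allowed. A jump $z\to z'$ adds $\ln[R(z\to z')/R(z'\to z)]$ to the entropy $\Delta s_{bath}$ of the environment, with $k_B=1$. Jumps caused by different reservoirs are counted as different jumps. Nothing else is assumed about the rates.

We use the notation
\begin{equation}\label{defs}
w=-\Delta s_{bath},\qquad \Delta s_x=\ln\rho_0(x_0|y_0)-\ln r(x_n).
\end{equation}
For the engine of Ref.~\cite{MJ}, $w$ is the extracted work divided by $T$, and we call it the work in general. If $r$ is the final distribution of the system, $\Delta s_x$ is the change of its fluctuating entropy. Our inequality holds for every distribution $r$. Powers of vectors are taken componentwise, $a\cdot c$ is the scalar product, and $H$ is the Shannon entropy.

\subsection{DERIVATION AND DISCUSSION OF THE MAIN INEQUALITY}

Fix $0<\alpha<1$ and consider one stage of duration $t$. Its tilted propagator $G(z,z')$ is the sum of $e^{\alpha w}$ over all trajectories from $z$ to $z'$, weighted by their probabilities. We claim that for any nonnegative vectors $a$ and $c$ there is a probability distribution $q$ on the composite states such that
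\begin{equation}\label{one}
\sum_{z,z'}a(z)G(z,z')c(z')\leq(a\cdot q^{\alpha})\,(q^{1-\alpha}\cdot c).
\end{equation}

To prove this, let $K(z,m)$ be the probability of going from $z$ to $m$ in time $t/2$, and let $\tilde G$ be the tilted propagator for that time. Reversing a trajectory preserves its waiting-time factors and therefore multiplies its weight by $e^{w}$. The weighted sum of $e^w$ over the trajectories from $z$ to $m$ is thus $K(m,z)$, and H\"older's inequality gives
\[
\tilde G(z,m)\leq K(z,m)^{1-\alpha}K(m,z)^{\alpha}.
\]
Because the rates are constant, $G=\tilde G^2$. The left-hand side of Eq.~(\ref{one}) is therefore at most $Z=\sum_mA_mC_m$, where
\[
A_m=\sum_z a(z)K(z,m)^{1-\alpha}K(m,z)^{\alpha},\qquad
C_m=\sum_z c(z)K(z,m)^{\alpha}K(m,z)^{1-\alpha}.
\]
We may assume $Z>0$. Choose
\[
\mu_m=A_mC_m/Z,\qquad q(z)=\sum_m\mu_mK(m,z).
\]
Since $\sum_mK(z,m)=1$, H\"older's inequality in the variable $m$ yields
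\[
\sum_mA_m\mu_m^{\alpha}\leq a\cdot q^{\alpha},\qquad
\sum_mC_m\mu_m^{1-\alpha}\leq q^{1-\alpha}\cdot c .
\]
By the Cauchy--Schwarz inequality, the product of the two left-hand sides is at least $(\sum_m\sqrt{A_mC_m\mu_m})^2=Z$. This proves Eq.~(\ref{one}).

We now pass to the whole process. For nonnegative vectors $a,c$ and distributions $q_1,\dots,q_k$ on the $d$ states of a \emph{single bit}, define
\begin{equation}\label{lambda}
\Phi_\alpha(a,c;q)=(a\cdot q_1^{\alpha})\prod_{j=1}^{k-1}(q_j^{1-\alpha}\cdot q_{j+1}^{\alpha})\;(q_k^{1-\alpha}\cdot c),
\qquad
\lambda_\alpha(a,c)=\max_{q_1,\dots,q_k}\Phi_\alpha(a,c;q).
\end{equation}
Let $g(y_0)$ and $c_i(b_i')$ be arbitrary nonnegative weights on the incoming tape and the outgoing bits. Eliminate the bits one at a time by the recursion
\begin{equation}\label{rec}
F_0(y_0)=P(y_0)g(y_0),\qquad F_i(y_i)=\lambda_\alpha\big(F_{i-1}(\,\cdot\,,y_i),\,c_i\big),
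\end{equation}
where the dot stands for $b_i$. The last step produces a number $F_n$. In Appendix~\ref{appA} we show that every $k$-stage machine satisfies
\begin{equation}\label{main}
\boxed{\;\Big\langle g(y_0)\,e^{-\alpha(\Delta s_{bath}+\Delta s_x)}\prod_{i=1}^nc_i(b_i')\Big\rangle\leq F_n.\;}
\end{equation}
This is our main result. The number $F_n$ does not depend on the rates, the durations or the size of the system.

Moreover, $F_n$ is the supremum of the left-hand side over all $k$-stage machines, for every $n$, $P$, $g$, $c_i$ and $\alpha$. To see this, take $N=1$, so that $\Delta s_x=0$. In stage $j$ use the rates $R(b\to b')=q_j(b')$ with $q_j>0$. We call this a \emph{thermalizing machine}. A stage takes $b$ to $b'$ with probability $e^{-t}\delta_{bb'}+(1-e^{-t})q_j(b')$ and yields the work $\ln[q_j(b)/q_j(b')]$. Hence
\[
G(b,b')\to q_j(b)^{\alpha}q_j(b')^{1-\alpha}\qquad(t\to\infty).
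\]
Summing over $b_1,b_2,\dots$ in turn reproduces Eq.~(\ref{rec}) with $\Phi_\alpha$ in place of $\lambda_\alpha$. Since $\Phi_\alpha$ is continuous, we can choose the $q_j$ for each $i$ and $y_i$ so as to come arbitrarily close to $F_n$. If $Pg$ is a product over the bits, the best $q_j$ do not depend on $y_i$, and no reading ahead is needed.

At $\alpha=1/2$ the maximum can be found in closed form. Let $\theta$ be the angle between $a$ and $c$, and let $|a|,|c|$ be their Euclidean lengths. The vectors $\sqrt{q_j}$ have unit length, so $\Phi_{1/2}/(|a||c|)$ is a product of $k+1$ cosines. The corresponding angles lie in $[0,\pi/2]$ and add up to at least $\theta$. Since $\ln\cos$ is concave and decreasing, the best choice spaces the $\sqrt{q_j}$ equally along the arc from $a$ to $c$. Thus
\begin{equation}\label{cos}
\lambda_{1/2}(a,c)=|a||c|\cos^{k+1}\frac{\theta}{k+1}.
\end{equation}
For $k=1$ this is the constant $(|a||c|+a\cdot c)/2$ of Buzano's inequality~\cite{Buzano}. Two choices of the weights are of particular interest.

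\subsubsection{CASE I: THE TOTAL ENTROPY PRODUCTION}

Let the bits be independent of each other and of $x_0$, with distribution $p$, and let $r$ be the final distribution of the system. The quantity in Eq.~(\ref{ift}) is then
\[
\Delta s_{tot}=\Delta s_{bath}+\Delta s_x+\sum_i\ln\frac{p(b_i)}{p_i'(b_i')} .
\]
Taking $g=P^{-\alpha}$ on the support of $P$ and $c_i=(p_i')^{\alpha}$, we obtain
\begin{equation}\label{stot}
\left\langle e^{-\alpha\Delta s_{tot}}\right\rangle\leq\prod_{i=1}^n\lambda_\alpha\big(p^{1-\alpha},(p_i')^{\alpha}\big).
\end{equation}
By H\"older's inequality and its equality condition, each factor is strictly smaller than one unless $p_i'=p$. The IFT gives only the bound one.

Put $\cos\theta_i=\sum_b\sqrt{p(b)p_i'(b)}$. Equation~(\ref{cos}) and Markov's inequality give, for every $\xi$,
\begin{equation}\label{viol}
\Pr(\Delta s_{tot}\leq\xi)\leq e^{\xi/2}\left\langle e^{-\Delta s_{tot}/2}\right\rangle\leq e^{\xi/2}\prod_{i=1}^n\cos^{k+1}\frac{\theta_i}{k+1}.
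\end{equation}
The case $k=1$ of the second inequality is Eq.~(\ref{half}). If a machine shifts the distribution of each bit by a fixed amount, trajectories with nonpositive entropy production are therefore exponentially rare. A lower bound on the exponent can be read from the tapes alone. The product tends to one only as $k\to\infty$.

The exponential rate in Eq.~(\ref{stot}) cannot be improved even when a positive output distribution $p_i'=p'$ is prescribed. Take a system with two states and no transitions between them. In the first state, which has a small probability $\eta$, it acts as a nearly optimal thermalizing machine. In the second it thermalizes each bit to $(p'-\eta q_k)/(1-\eta)$. As $t\to\infty$ the output distribution is $p'$, and the average in Eq.~(\ref{stot}) is at least $\eta\,\Phi_\alpha^n$.

\subsubsection{CASE II: THE WORK}

Now let $P$ be arbitrary and put $g=c_i=1$. For uniform $r$ we have $\Delta s_x\leq\ln N$, so
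\begin{equation}\label{work}
\left\langle e^{\alpha w}\right\rangle\leq N^{\alpha}F_n .
\end{equation}
The memory enters once for the whole tape, and not once per period. For independent bits with distribution $p$ we have $F_n=\lambda_\alpha(p,1)^n$.

The engine of Ref.~\cite{MJ} becomes a thermalizing machine at long interaction times, with $q$ set by its load. With a suitable load it therefore has the largest growth rate of $\langle e^{\alpha w}\rangle$ among all autonomous machines on an independent binary tape. There is no bound for $\alpha<0$ or $\alpha>1$, because $(p\cdot q^\alpha)\sum_bq(b)^{1-\alpha}$ is then unbounded in $q$.

Applying Jensen's inequality to Eq.~(\ref{main}) and letting $\alpha\to0$ gives the second law for these machines (Appendix~\ref{appB}):
\begin{equation}\label{second}
\langle w\rangle-\langle\Delta s_x\rangle\leq\sum_{i=1}^n\big\langle\omega_k\big(P(\,\cdot\,|y_i)\big)\big\rangle ,
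\end{equation}
where $P(\,\cdot\,|y_i)$ is the conditional distribution of $b_i$, and
\begin{equation}\label{omega}
\omega_k(p)=\max_{q_1,\dots,q_k}\Omega(p;q),\qquad
\Omega(p;q)=H(q_k)-H(p)-\sum_{j=1}^kD(q_{j-1}\|q_j),\qquad q_0=p .
\end{equation}
The function $\Omega$ is the familiar mean work of $k$ complete equilibrations~\cite{Nulton,Ansbacher}. Thermalizing machines therefore approach equality in Eq.~(\ref{second}).

For a binary tape write $p=\big(\frac{1+\delta}2,\frac{1-\delta}2\big)$, and let $J(\delta)=\ln2-H(p)$ be the free energy of a bit. In Appendix~\ref{appC} we prove
\begin{equation}\label{ratio}
\omega_k(p)\leq\frac{k}{k+1}J(\delta),
\end{equation}
and that the ratio of the two sides tends to one as $\delta\to0$. The chain rule for the entropy then turns Eq.~(\ref{second}) into
\begin{equation}\label{landauer}
\langle w\rangle\leq\frac{k}{k+1}\big[n\ln2-H(P)\big]+\ln N .
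\end{equation}
The usual second law has one in place of $k/(k+1)$. Up to the term $\ln N$, an autonomous machine thus extracts at most \emph{half} of the free energy of any binary tape. A cascade acting on single bits needs at least $1/\epsilon-1$ machines to extract a fraction $1-\epsilon$ from a long tape.

The function $\omega_1(p)=\max_q\sum_b[p(b)-q(b)]\ln q(b)$ is convex, so it is largest for a bit of known value. For $d=2$ that largest value is
\begin{equation}\label{star}
\omega_*=\max_E\frac{E}{1+e^E},\qquad \omega_*e^{\omega_*+1}=1,\qquad\omega_*\approx0.278 .
\end{equation}
This shows that our results do not follow from microscopic reversibility alone. Consider a discrete update, of the kind allowed in Refs.~\cite{BMC16,BMC17}, that takes $0$ to $1$ with probability $1/e$ and $1$ to $0$ with certainty. It obeys detailed balance with unit energy gap, which is the dynamical input to the theorems of Ref.~\cite{DQ}. Yet it extracts $1/e>\omega_*$ per bit from a tape of zeros.

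\subsection{THE OPTIMAL TAIL OF THE WORK DISTRIBUTION}

Let $k=1$, and let the bits be independent with a nonuniform distribution $p$. Define
\begin{equation}\label{rate}
\Lambda(\alpha)=\max_q\ln\Big[\sum_bp(b)q(b)^{\alpha}\sum_{b'}q(b')^{1-\alpha}\Big],\qquad
I(u)=\sup_{0<\alpha<1}\big[\alpha u-\Lambda(\alpha)\big].
\end{equation}
Equation~(\ref{work}) and Markov's inequality give, for every machine and every $n$,
\begin{equation}\label{tail}
\Pr(w\geq nu+\ln N)\leq e^{-nI(u)} .
\end{equation}
This exponent is optimal throughout the upper tail. In Appendix~\ref{appD} we show that for every $u>\omega_1(p)$,
\begin{equation}\label{ld}
\sup_{\rm machines}\ \limsup_{n\to\infty}\frac1n\ln\Pr(w\geq nu)=-I(u)<0 ,
\end{equation}
where $N$ is arbitrary but does not grow with $n$. The second law of Refs.~\cite{DQ,BMC16} allows a work per bit between $\omega_1(p)$ and $\ln d-H(p)$ to be typical. For an autonomous machine all these values are exponentially rare.

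\section{APPLICATIONS TO THREE DEVICES}

Throughout this section $k=1$ and $d=2$.

\subsection{THE INFORMATION ERASER}

Let the incoming bits be independent and unbiased. We ask for the probability that a machine resets all of them within a given budget of dissipation. The memory may grow with $n$, provided that $\ln N=o(n)$, so that it cannot simply store the tape. Choosing $c_i(b')=\delta_{b'0}$ in Eq.~(\ref{main}), we find in Appendix~\ref{appE} that for every real $\gamma$,
\begin{equation}\label{gumbel}
\lim_{n\to\infty}\ \sup_{\rm machines}\Pr\Big[b_1'=\dots=b_n'=0,\ \ \Delta s_{bath}\leq\frac n2(\ln n+\gamma)\Big]=\exp\big(-e^{-\gamma}\big).
\end{equation}
Complete autonomous erasure therefore costs $\frac12n\ln n$ to leading order, in place of Landauer's $n\ln2$. With a smaller leading coefficient the success probability tends to zero.

Riechers \emph{et al.} showed that the mean work of time-symmetric erasure diverges logarithmically with the error probability~\cite{Riechers}. Equation~(\ref{gumbel}) concerns a single run, allows the machine to carry a memory from bit to bit, and gives the exact optimal probability.

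\subsection{THE DEVICE WITH TWO TAPES}

In the device of McGrath \emph{et al.}~\cite{McGrath}, which was also analyzed in Ref.~\cite{DQ}, the machine writes on a tape $Y$ while an unchanging tape $Z$ controls its rates. Let the pairs of bits $(b,\zeta)$ be independent, with distribution $p(b,\zeta)$. Once the whole of tape $Z$ is given, the device belongs to the class of Sec.~II. Averaging Eqs.~(\ref{work}) and (\ref{landauer}) over tape $Z$ gives
\begin{equation}\label{two}
\langle e^{\alpha w}\rangle\leq N^{\alpha}\Big[\sum_\zeta p(\zeta)\,\lambda_\alpha\big(p(\,\cdot\,|\zeta),1\big)\Big]^n,\qquad
\langle w\rangle\leq\frac n2\big[\ln2-H_Y+M_{YZ}\big]+\ln N .
\end{equation}
Here $H_Y$ is the entropy of an incoming bit of $Y$, and $M_{YZ}$ is the mutual information of an incoming pair. A thermalizing machine whose $q$ depends on $\zeta$ approaches equality in the first bound. The second bound shows that mutual information, like low entropy, can be converted into work with an efficiency of at most one half.

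\subsection{A MACHINE ON A CORRELATED TAPE}

The discrete-time ratchet of Ref.~\cite{BMC17} extracts $1/e$ per bit from an alternating tape. Equations~(\ref{second}) and (\ref{star}) show that no machine with constant rates matches it, whatever its number of states. This is a rigorous counterpart of the numerical finding of Ref.~\cite{Stop} for two states, although $\omega_*$ is far above the best value found there.

On a correlated tape our optimal machine reads ahead, and memory is not a substitute for this ability. Let the bits $b_i=\pm1$ form a stationary symmetric Markov chain with $\langle b_{i+1}|b_i\rangle=\kappa b_i$. Its free energy per bit is $J(\kappa)$. Consider a machine with any $N$ that uses the same rates in every period and does not read ahead. In Appendix~\ref{appF} we show that its mean work per period in a periodic steady state satisfies
\begin{equation}\label{eighth}
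\bar w\leq\frac{J(\kappa)}8\Big[1+3\sqrt{2J(\kappa)}\Big]^2 .
\end{equation}
As $\kappa\to0$, an arbitrarily large memory therefore recovers at most one eighth of the free energy. A machine with no memory that reads one bit ahead recovers one half in the same limit. We do not claim that the constant $1/8$ is optimal.

\section{CONCLUSION}

We have determined the largest exponential moments of the entropy flow that an information machine with piecewise constant rates can have. The result, Eq.~(\ref{main}), supplements the IFT of Ding and Quan with a bound that decays exponentially along the tape. It also yields the optimal tail of the work, a second law with the sharp factor $k/(k+1)$, and the limiting probability of complete erasure.

The bounds hold for all interaction times and are approached when these times are long. As in the earlier models, the cost of moving the tape is not counted. For independent bits the bounds are sharp within the original class of machines. For correlated bits they are sharp when reading ahead is allowed, and the exact optimum without it remains open. It would also be interesting to know what replaces Eq.~(\ref{one}) for underdamped or quantum machines.

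\appendix
\section{Derivation of Eq.~(\ref{main})}\label{appA}

For a nonnegative function $U$ of the system state, let
\begin{equation}\label{norm}
\|U\|=\Big[\sum_xU(x)^{1/(1-\alpha)}\Big]^{1-\alpha}=\max_{\nu}\sum_xU(x)\nu(x)^{\alpha}.
\end{equation}
The maximum runs over probability distributions $\nu$, and the equality is H\"older's inequality with its equality case.

Let $w_{\leq i}$ be the work of the first $i$ periods. Define $U_i(x,y)$ as the average of
\[
g(y_0)\,\rho_0(x_0|y_0)^{-\alpha}\,e^{\alpha w_{\leq i}}\prod_{l\leq i}c_l(b_l')
\]
multiplied by the indicator of the event $x_i=x$, $y_i=y$. We prove by induction that
\begin{equation}\label{ind}
\|U_i(\,\cdot\,,y)\|\leq F_i(y).
\end{equation}
For $i=0$ we have $U_0=Pg\rho_0^{1-\alpha}$, and equality holds.

Fix $y_i=y$, and let $G_1,\dots,G_k$ be the tilted propagators of the stages of period $i$ for this $y$. The Markov property gives
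\[
U_i(x',y)=\sum_{x,b,b'}U_{i-1}(x,b,y)\,(G_1\cdots G_k)\big((x,b),(x',b')\big)\,c_i(b').
\]
Let $\nu$ attain the maximum in Eq.~(\ref{norm}) for $U_i(\,\cdot\,,y)$. Put $\hat a(x,b)=U_{i-1}(x,b,y)$ and $\hat c(x,b)=\nu(x)^\alpha c_i(b)$. Apply Eq.~(\ref{one}) to $G_1$ with the vectors $\hat a$ and $G_2\cdots G_k\hat c$, then to $G_2$, and so on. This produces distributions $\hat q_j(x,b)$ such that
\[
\|U_i(\,\cdot\,,y)\|\leq(\hat a\cdot\hat q_1^{\alpha})\prod_{j=1}^{k-1}(\hat q_j^{1-\alpha}\cdot\hat q_{j+1}^{\alpha})\;(\hat q_k^{1-\alpha}\cdot\hat c).
\]
Let $q_j(b)=\sum_x\hat q_j(x,b)$. For each $b$, H\"older's inequality in $x$ and the induction hypothesis give
\begin{align*}
\sum_x\hat a(x,b)\,\hat q_1(x,b)^{\alpha}&\leq F_{i-1}(b,y)\,q_1(b)^{\alpha},\\
\sum_x\hat q_j(x,b)^{1-\alpha}\hat q_{j+1}(x,b)^{\alpha}&\leq q_j(b)^{1-\alpha}q_{j+1}(b)^{\alpha},\\
\sum_x\hat q_k(x,b)^{1-\alpha}\nu(x)^{\alpha}&\leq q_k(b)^{1-\alpha}.
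\end{align*}
Hence $\|U_i(\,\cdot\,,y)\|\leq\Phi_\alpha(F_{i-1}(\,\cdot\,,y),c_i;q)\leq F_i(y)$, which proves Eq.~(\ref{ind}). The left-hand side of Eq.~(\ref{main}) equals $\sum_xU_n(x)r(x)^\alpha$, and this is at most $\|U_n\|\leq F_n$.

\section{Derivation of Eq.~(\ref{second})}\label{appB}

For a distribution $p$, put $M_\alpha(p;q)=\Phi_\alpha(p,1;q)^{1/\alpha}$. This is a product of power means of order $\alpha$: the mean of $q_1$ under $p$, of $q_{j+1}/q_j$ under $q_j$, and of $1/q_k$ under $q_k$. As $\alpha\downarrow0$ it decreases to the product of the geometric means, which is $e^{\Omega(p;q)}$. In particular $\ln\lambda_\alpha(p,1)\geq\alpha\omega_k(p)$.

Conversely, let $\alpha\to0$ and let distributions $p_\alpha$ tend to $p$. Every sequence has a subsequence along which the maximizers $q^{(\alpha)}$ of $M_\alpha(p_\alpha;\,\cdot\,)$ converge to some $q$. For fixed $\beta\in(0,1)$ we eventually have
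\[
M_\alpha(p_\alpha;q^{(\alpha)})\leq M_\beta(p_\alpha;q^{(\alpha)})\to M_\beta(p;q).
\]
Letting $\beta\downarrow0$ shows that
\begin{equation}\label{limit}
\limsup_{\alpha\to0}\alpha^{-1}\ln\lambda_\alpha(p_\alpha,1)\leq\omega_k(p).
\end{equation}

Now take $g=c_i=1$. We claim that $F_i(y)\leq P(y)e^{\alpha[f_i(y)+o(1)]}$, where $P(y)$ is the marginal probability of $y_i=y$, $f_0=0$, and
\[
f_i(y)=\sum_bP(b|y)f_{i-1}(b,y)+\omega_k\big(P(\,\cdot\,|y)\big).
\]
Both sides vanish if $P(y)=0$. Otherwise, the claim for $i-1$ bounds $F_{i-1}(\,\cdot\,,y)$ by a vector whose entries add up to
\[
P(y)\exp\Big\{\alpha\Big[\sum_bP(b|y)f_{i-1}(b,y)+o(1)\Big]\Big\}
\]
and whose normalization tends to $P(\,\cdot\,|y)$. Since $\lambda_\alpha$ is monotone and homogeneous of degree one in its first argument, Eq.~(\ref{limit}) gives the claim for $i$. By Jensen's inequality $\alpha\langle w-\Delta s_x\rangle\leq\ln F_n$, so $\langle w-\Delta s_x\rangle\leq f_n$. This is Eq.~(\ref{second}).

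The maximizers of $\Omega$ have positive entries, so they define admissible rates. Otherwise, let $j$ be the last index for which $q_j$ has a zero, and mix a fraction $\epsilon$ of the uniform distribution into $q_j$. The terms of $\Omega$ that contain $q_j$ are $q_{j-1}\cdot\ln q_j+H(q_j)+q_j\cdot\ln q_{j+1}$, with the last one absent for $j=k$. The entropy gains an amount of order $\epsilon\ln(1/\epsilon)$ and the other terms lose at most $O(\epsilon)$, which is a contradiction.

The same limiting argument with $c_i=e^{\alpha h_i}$ adds $\sum_i\langle h_i(b_i')\rangle$ to the left-hand side of Eq.~(\ref{second}) and adds $q_k\cdot h_i$ to $\Omega$. In the setting of Case I, with $k=1$ and $p_i'>0$, choose $h_i=\ln p_i'-p/p_i'$. The concave function $\Omega+q\cdot h_i$ is then stationary at $q=p_i'$, and we recover Eq.~(\ref{ss}).

\section{Derivation of Eq.~(\ref{ratio})}\label{appC}

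By symmetry assume $\delta\geq0$. Let $\epsilon_j\in(-1,1)$ be the bias of the optimal $q_j$. Put $\epsilon_0=\delta$, $\epsilon_{k+1}=0$, $\Delta_j=\epsilon_{j-1}-\epsilon_j$ and $f=\operatorname{artanh}$. Then
\[
J(\delta)=\int_0^\delta f(\epsilon)\,d\epsilon,\qquad
\omega_k=\sum_{j=1}^k(q_{j-1}-q_j)\cdot\ln q_j=\sum_{j=1}^k\Delta_jf(\epsilon_j).
\]
Stationarity with respect to $\epsilon_j$ reads
\begin{equation}\label{stat}
f(\epsilon_j)-f(\epsilon_{j+1})=f'(\epsilon_j)\Delta_j,\qquad j=1,\dots,k.
\end{equation}
So $\Delta_1,\dots,\Delta_{k+1}$ all have the same sign. Their sum is $\delta$, and hence they are nonnegative.

Put $v_j=\Delta_j\sqrt{f'(\epsilon_j)}$ for $j\leq k$, and let $v_*$ be the largest of these, attained at $j=j_*$. By Eq.~(\ref{stat}), $f(\epsilon_j)=\sum_{l=j}^kf'(\epsilon_l)\Delta_l$. Since $f'$ increases on $[0,1)$,
\begin{equation}\label{c1}
\omega_k\leq\sum_{j\leq l}v_jv_l=\frac12\Big[\Big(\sum_jv_j\Big)^2+\sum_jv_j^2\Big]\leq\frac k2\Big[\sum_jv_j^2+v_*^2\Big].
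\end{equation}

On the other hand,
\[
J-\omega_k=\sum_{j=1}^{k+1}E_j,\qquad E_j=\int_{\epsilon_j}^{\epsilon_{j-1}}[f(\epsilon)-f(\epsilon_j)]\,d\epsilon .
\]
The convex function $f$ lies above its tangent at $\epsilon_j$. To the right of $\epsilon_j$ this gives $E_j\geq v_j^2/2$. To the left, by Eq.~(\ref{stat}), the tangent reaches the level $f(\epsilon_{j+1})$ at distance $\Delta_j$. Convexity places that point in $[\epsilon_{j+1},\epsilon_j]$, so $E_{j+1}\geq v_j^2/2$ as well. Using the first estimate for $j\leq j_*$ and the second for $j\geq j_*$, we get
\begin{equation}\label{c2}
J-\omega_k\geq\frac12\Big[\sum_jv_j^2+v_*^2\Big].
\end{equation}
Equations~(\ref{c1}) and (\ref{c2}) give $\omega_k\leq k(J-\omega_k)$, which is Eq.~(\ref{ratio}).

Finally, the choice $\epsilon_j=\delta[1-j/(k+1)]$ gives $\Omega=k\delta^2/[2(k+1)]+O(\delta^4)$, while $J=\delta^2/2+O(\delta^4)$. The constant is therefore sharp.

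\section{Derivation of Eq.~(\ref{ld})}\label{appD}

The upper bound follows from Eq.~(\ref{work}) and Markov's inequality. Appendix~\ref{appB} shows that $\Lambda(\alpha)/\alpha\to\omega_1(p)$ as $\alpha\to0$, so $I(u)>0$ for $u>\omega_1(p)$. It remains to construct the optimal machines.

Write $\Lambda_q(\alpha)=\ln\Phi_\alpha(p,1;q)$. This function is strictly concave in $q$. Its maximizer $q^{(\alpha)}$ is therefore unique and depends continuously on $\alpha\in(0,1)$. It has positive entries, because $q(b)^{1-\alpha}$ has infinite slope at zero.

For a thermalizing machine with $t\to\infty$, the works in different periods are independent and have the cumulant generating function $\Lambda_q$. With $q=q^{(\alpha)}$ held fixed, define
\begin{equation}\label{ua}
u_\alpha=\Lambda_q'(\alpha)=\frac{\sum_bp(b)q(b)^{\alpha}\ln q(b)}{\sum_bp(b)q(b)^{\alpha}}-\frac{\sum_bq(b)^{1-\alpha}\ln q(b)}{\sum_bq(b)^{1-\alpha}} .
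\end{equation}
For all $\beta\in(0,1)$, convexity of $\Lambda_q$ gives
\begin{equation}\label{sub}
\Lambda(\beta)\geq\Lambda_q(\beta)\geq\Lambda(\alpha)+(\beta-\alpha)u_\alpha .
\end{equation}
Hence $I(u_\alpha)=\alpha u_\alpha-\Lambda_q(\alpha)$. Cram\'er's theorem~\cite{DZ} states that a sum of $n$ independent variables with cumulant generating function $\Lambda_q$ is at least $n\Lambda_q'(\alpha)$ with probability $\exp\{-n[\alpha\Lambda_q'(\alpha)-\Lambda_q(\alpha)]+o(n)\}$. The machine thus has exactly the exponent $I(u_\alpha)$. At finite $t$ the probability of each sequence of inputs and outputs is at least $(1-e^{-t})^n$ times its limiting value, so finite $t$ comes arbitrarily close.

We finally check that the continuous function $u_\alpha$ takes every value above $\omega_1(p)$. Equation~(\ref{sub}) with $\beta=2\alpha$ gives
\[
u_\alpha\leq[\Lambda(2\alpha)-\Lambda(\alpha)]/\alpha\to\omega_1(p)\qquad(\alpha\to0).
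\]
For $\alpha\to1$, a fixed positive $q$ concentrated near a most probable letter shows that $\liminf e^{\Lambda(\alpha)}\geq d\,p_{\max}$. The two factors of $\Phi_\alpha$ satisfy
\[
p\cdot q^\alpha=p\cdot q+o(1)\leq p_{\max}+o(1),\qquad \sum_bq(b)^{1-\alpha}\leq d,
\]
uniformly in $q$. At $q=q^{(\alpha)}$ both must therefore tend to their upper bounds. It follows that $q(b)^{1-\alpha}\to1$ for every $b$, and that $q(b)\to0$ whenever $p(b)<p_{\max}$. Such a letter exists because $p$ is not uniform. The first fraction in Eq.~(\ref{ua}) stays bounded and the second tends to $-\infty$, so $u_\alpha\to\infty$.

\section{Derivation of Eq.~(\ref{gumbel})}\label{appE}

Let $\Pi$ be the probability in Eq.~(\ref{gumbel}). Equation~(\ref{main}) with $g=1$, $c_i=\delta_{b'0}$ and uniform $r$ gives
\[
\Pi\leq N^{\alpha}e^{\alpha n(\ln n+\gamma)/2}\lambda^n,\qquad
\lambda=\sup_{v\geq0}\frac{1+v^{\alpha}}{2(1+v)},
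\]
where $v=q(1)/q(0)$. For $v>1$ the fraction is below its value at $v=1$. For $v<\alpha^2$ it is at most $1+\alpha^2$ times its value at $v=\alpha^2$. For $\alpha^2\leq v\leq1$ we use
\[
\frac{1+v^\alpha}2=v^{\alpha/2}\cosh\Big(\frac\alpha2\ln v\Big)\leq v^{\alpha/2}e^{(\alpha\ln\alpha)^2/2},\qquad
\frac{v^{\alpha/2}}{1+v}\leq e^{-h(\alpha/2)},
\]
where $h$ is the binary entropy function. Therefore
\[
\ln\lambda\leq-h(\alpha/2)+\alpha^2+\tfrac12(\alpha\ln\alpha)^2 .
\]
Choose $\alpha=2e^{-\gamma}/n$. Then $N^\alpha\to1$ and $nh(\alpha/2)=e^{-\gamma}(\ln n+\gamma+1)+o(1)$. Hence $\ln\Pi\leq-e^{-\gamma}+o(1)$, uniformly over the machines.

For the converse, take the thermalizing machine with $q(1)/q(0)=e^{-E}$, where $E=\ln n+\gamma-n^{-1/4}$, and let $t\to\infty$. All outputs are zero with probability
\[
(1+e^{-E})^{-n}\to\exp(-e^{-\gamma}).
\]
In that event $\Delta s_{bath}$ equals $E$ times the number of incoming ones. The budget is exceeded only if this number is larger than $n/2+n^{3/4}/(2E)$. By Chebyshev's inequality the probability of this tends to zero.

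\section{Derivation of Eq.~(\ref{eighth})}\label{appF}

Let $z=(x,b)$, $m$ and $z'=(x',b')$ be the composite states at the start, the middle and the end of a period. Let $\rho$ and $\rho'$ be the distributions of $z$ and $z'$. In a periodic steady state the Markov chain $(x_{i-1},b_i)$ is stationary, so $x$ and $x'$ have the same distribution. Define
\[
\phi(x)=\langle b|x\rangle,\qquad\phi'(x')=\langle b'|x'\rangle,\qquad\psi(x')=\langle b|x'\rangle,
\]
and let $\|\cdot\|_2$ denote the root mean square. The next bit depends on $x'$ only through $b$, so $\phi=\kappa\psi$.

The mean entropy production of the period is
\[
\Sigma=H(\rho')-H(\rho)-\bar w=\langle J(\phi)\rangle-\langle J(\phi')\rangle-\bar w .
\]
We bound it by the argument of Ref.~\cite{SS}. It is at least the entropy production of the first half of the period. Because the rates are constant, that equals the relative entropy between the trajectories of the first half and the reversed trajectories of the second half. Keeping only their end points, and then using convexity, we obtain
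\begin{equation}\label{mid}
\Sigma\geq\mathcal D\equiv\big\langle D\big(\Pr(z|m)\,\|\,\Pr(z'|m)\big)\big\rangle\geq D(\rho\|\rho').
\end{equation}
Thus $\bar w\leq H(\rho')-H(\rho)-D(\rho\|\rho')$. The two marginals of the system agree, so this expression is an average over $x$ of the function $\Omega$ with $k=1$. Equation~(\ref{ratio}) then gives
\begin{equation}\label{f1}
\bar w\leq\tfrac12\langle J(\kappa\psi)\rangle\leq\tfrac12J(\kappa)\|\psi\|_2^2 .
\end{equation}
The last step holds because $|\psi|\leq1$ and $J(\delta)=\delta^2/2+\delta^4/12+\cdots$ has only even powers, with positive coefficients.

We may assume $\bar w>0$. Put $\eta=\sqrt{2J(\kappa)}$. By Eq.~(\ref{mid}), both $\langle J(\phi')\rangle$ and $\mathcal D$ are at most $\langle J(\phi)\rangle\leq J(\kappa)$. The bound $J(\delta)\geq\delta^2/2$ and Pinsker's inequality therefore give
\[
\|\phi'\|_2\leq\eta,\qquad\big\|\langle b|m\rangle-\langle b'|m\rangle\big\|_2\leq\eta .
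\]
Let $\chi=\psi(x')/\|\psi\|_2$. The states $z$ and $z'$ are independent given $m$, so
\begin{align*}
\|\psi\|_2=\langle b\chi\rangle&=\big\langle\langle b|m\rangle\langle\chi|m\rangle\big\rangle
\leq\big\langle\langle b'|m\rangle\langle\chi|m\rangle\big\rangle+\eta\\
&\leq\tfrac14\big\langle(b'+\chi)^2\big\rangle+\eta
=\tfrac12\big(1+\langle\phi'\chi\rangle\big)+\eta\leq\tfrac12(1+3\eta).
\end{align*}
The second line uses $uv\leq(u+v)^2/4$ and Jensen's inequality. Substituting into Eq.~(\ref{f1}) gives Eq.~(\ref{eighth}).

\end{document}
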